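\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\e}{{\varepsilon}}
\newcommand{\F}{{\mathcal{F}}}
\newcommand{\G}{{\Gamma}}
\newcommand{\hh}{{\mathcal{H}^1}}
\newcommand{\sg}{{\sigma}}
\newcommand{\Om}{{\Omega}}
\newcommand{\grad}{{\rm grad}}

\title[Approximable quasistatic crack evolutions]{A short existence proof for approximable\\[3mm]
quasistatic crack evolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent We give a short proof of the theorem of Toader and Zanini that a modified $\e$-gradient flow of the energy of a cracked body converges, along a sequence $\e_j\to0$, to an irreversible quasistatic evolution. One pointwise estimate replaces the dissipation bounds and the weak compactness argument, and gives convergence outside a countable set of times.
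\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a brittle body in antiplane shear whose crack advances along a known curve. After a change of variables, the state of the body is a pair $(v,\sg)$, where the displacement $v$ lies in a fixed Hilbert space $V$ and $\sg$ is the length of the crack. Its energy $\F(t,v,\sg)$ is quadratic and uniformly convex in $v$, but need not be convex in the pair.

In \cite{FM} the crack is selected by global minimization of the energy. In \cite{TZ} Toader and Zanini proposed to select it by letting $\e$ tend to zero in the system
\begin{equation}\label{iflow}
\begin{cases}
\e\dot v_\e=-\grad_v\F(t,v_\e,\sg_\e)\\
\e\dot\sg_\e=(-\partial_\sg\F(t,v_\e,\sg_\e))^+\lambda(\sg_\e)\,,
\end{cases}
\end{equation}
where $\lambda$ is a cut-off that stops the crack before the end of the curve. Their main result \cite[Theorem 3.8]{TZ} is the existence of a left-continuous limit evolution which satisfies
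\begin{itemize}
\item[(a)] a {\em local stability} condition at every time;
\item[(b)] {\em irreversibility};
\item[(c)] an {\em energy inequality} between any two times.
\end{itemize}
The delicate point is the strong convergence of $v_\e$, which is needed because $\F$ and $\partial_\sg\F$ are quadratic in $v$. The proof in \cite{TZ} first solves (\ref{iflow}) globally by a growth estimate. It then combines the energy estimate, coercivity and Gronwall's Lemma to bound $v_\e$ uniformly, and deduces $L^2$ bounds for $\sqrt\e\,\dot v_\e$ and $\sqrt\e\,\dot\sg_\e$. Finally it extracts a weak limit in $L^2(0,T;V)$, identifies it, and improves weak to strong convergence through the convergence of the elastic energies.

We replace this whole chain by one elementary inequality, (\ref{basic}) below, which compares $v_\e$ with a fixed vector $z\in V$. The choice $z=0$ gives global existence and a uniform bound. If $z$ is the equilibrium displacement $v_{t,\sg_\e(t)}$ for the load and the crack at time $t$, it gives
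$$
\|v_\e(t)-v_{t,\sg_\e(t)}\|_V\leq C\big(e^{-m(t-s)/\e}+t-s+\sg_\e(t)-\sg_\e(s)\big)\qquad\forall\,s\in[0,t]\,.
$$
Thus the body is close to equilibrium unless the crack has just advanced appreciably. A bounded increasing function has only countably many jumps, so strong convergence follows at all other times. Stability is then obtained by integrating the second equation in (\ref{iflow}). The energy enters only in the proof of (c), and only through the sign of a derivative.

Inequality (\ref{basic}) is the classical Lyapunov estimate for slowly varying and singularly perturbed systems (see, e.g., \cite[Chapters 9 and 11]{Kh}). A related estimate is used in \cite[Theorem 4.2]{TZ} for a different purpose, to follow a nondegenerate branch of critical points. In (\ref{iflow}) the variable $\sg_\e$ may move as fast as $v_\e$, and our observation is that its monotonicity can take the place of slowness. The use of Helly's Theorem, the limit in the energy inequality, and the choice of a left-continuous representative follow \cite{TZ}.

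Later works treat related approximations. In \cite{KMZ}, \cite{LT} the viscosity acts only on the crack, so that the displacement is at equilibrium from the outset. In \cite{R} both variables are viscous, and the approximating evolutions are built by time discretization. Abstract systems with two viscosities are studied in \cite{MRS}, \cite{MR} by means of the energy-dissipation balance and a reparametrization of time. These two papers also describe the behaviour at jumps, which we do not address. The closest step there is \cite[Proposition 3.2]{MRS}, where uniform convexity gives a bound on the total variation of the displacement, in finite dimension, for $C^2$ energies and well-prepared data. We need no such bound.

In Section 2 we recall the model, and in Section 3 we prove the theorem. No result of the papers just mentioned is used.

\section{Setting of the problem}

\subsection{The body, the crack and the data}
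The setting is that of \cite[Section 2]{TZ}. The body is a bounded connected Lipschitz open set $\Om\subset\R^2$, whose boundary is divided into a closed Dirichlet part $\partial_D\Om$ and a Neumann part $\partial_N\Om$. A simple $C^3$ arc with endpoints on $\partial_N\Om$ cuts $\Om$ into two connected Lipschitz sets $\Om^\pm$, and each $\partial\Om^\pm$ meets $\partial_D\Om$ in a set of positive length. The crack $\G(\sg)$ is the initial piece of length $\sg$ of this arc. We fix $0<\sg_0<\sg_1<\overline\sg$, with $\overline\sg$ less than the length of the arc, and consider $\sg\in[\sg_0,\overline\sg]$. The boundary displacement and the surface force satisfy
$$
\psi\in W^{1,\infty}(0,T;H^1(\Om))\,,\qquad g\in W^{1,\infty}(0,T;L^2(\partial_N\Om))\,.
$$

\subsection{The energy on a fixed domain}
We write $(\cdot,\cdot)$ and $(\cdot,\cdot)_{\partial_N\Om}$ for the $L^2$ scalar products on $\Om\setminus\G(\sg_0)$ and on $\partial_N\Om$, and set
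$$
V:=\{v\in H^1(\Om\setminus\G(\sg_0)):v=0\hbox{ on }\partial_D\Om\}\,,\qquad (v,w)_V:=(Dv,Dw)\,.
$$
By the Poincar\'e and trace inequalities on $\Om^\pm$, this is a Hilbert space and the trace is continuous from $V$ into $L^2(\partial_N\Om)$.

The energy of a displacement $u$ with crack $\G(\sg)$ is $\int_{\Om\setminus\G(\sg)}|Du|^2dx+\sg-\int_{\partial_N\Om}g(t)u\,d\hh$. The model is formulated in terms of its expression on the fixed domain $\Om\setminus\G(\sg_0)$, namely
$$
\F(t,v,\sg):=(A(\sg)Dv,Dv)+2(D\psi(t),Dv)-(g(t),v)_{\partial_N\Om}+\sg+c(t)\,,
$$
where $c(t):=(D\psi(t),D\psi(t))-(g(t),\psi(t))_{\partial_N\Om}$, and $A(\sg)$ is the field of symmetric matrices produced by the change of variables. Of the standing assumptions on $A$ in \cite[Subsection 2.6]{TZ} we keep only these: $A(\sg)\geq m\,{\rm Id}$ for a constant $m>0$, and $\sg\mapsto A(\sg)\in L^\infty(\Om;\R^{2\times2})$ is differentiable with Lipschitz derivative.

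\subsection{Equilibrium displacements}
Define the symmetric operator $K(\sg)$ on $V$ and the vector $f(t)\in V$ by
$$
(K(\sg)v,w)_V:=(A(\sg)Dv,Dw)\,,\qquad (f(t),w)_V:=\tfrac12(g(t),w)_{\partial_N\Om}-(D\psi(t),Dw)\,.
$$
Then $K$, $K'$, $f$ and $c$ are Lipschitz continuous, and we denote by $L$ a common Lipschitz constant. Moreover $(K(\sg)v,v)_V\geq m\|v\|_V^2$ and
$$
\F(t,v,\sg)=(K(\sg)v,v)_V-2(f(t),v)_V+\sg+c(t)\,,
$$
so that
\begin{equation}\label{der}
\begin{gathered}
\grad_v\F=2(K(\sg)v-f(t))\,,\qquad \partial_\sg\F=(K'(\sg)v,v)_V+1\,,\\
\partial_t\F=\dot c(t)-2(\dot f(t),v)_V\quad\hbox{for a.e. }t\,.
\end{gathered}
\end{equation}
By the Lax--Milgram Lemma $K(\sg)$ is invertible, with $\|K(\sg)^{-1}\|\leq1/m$. Hence the only solution of $\grad_v\F(t,v,\sg)=0$ is
$$
v_{t,\sg}:=K(\sg)^{-1}f(t)\,,
$$
and it depends continuously on $(t,\sg)$.

\section{Irreversible quasistatic evolution}

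Throughout, ``increasing'' and ``decreasing'' are meant in the weak sense. Let $\lambda\colon[\sg_0,\overline\sg]\to[0,+\infty[$ be Lipschitz continuous with $\lambda(\overline\sg)=0$. The choice made in \cite{TZ} is $\lambda(\sg)=\min\{1,(\overline\sg-\sg)/(\overline\sg-\sg_1)\}$. As $\partial_\sg\F$ does not depend on $t$, we may set
$$
h(v,\sg):=(-\partial_\sg\F(t,v,\sg))^+\lambda(\sg)\,.
$$
This function is nonnegative and Lipschitz continuous on bounded sets. It vanishes exactly where $\lambda\,\partial_\sg\F\geq0$.

\begin{definition}
Given $\e>0$ and $u_0\in V$, a solution of the {\em modified $\e$-gradient flow} is a $C^1$ map $(v_\e,\sg_\e)\colon[0,T]\to V\times[\sg_0,\overline\sg]$ such that
\begin{equation}\label{flow}
\begin{cases}
\e\dot v_\e=-2(K(\sg_\e)v_\e-f(t))\\
\e\dot\sg_\e=h(v_\e,\sg_\e)\\
v_\e(0)=u_0\,,\quad\sg_\e(0)=\sg_0\,.
\end{cases}
\end{equation}
\end{definition}

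By (\ref{der}), these are the equations (\ref{iflow}). We use the Cauchy--Lipschitz Theorem in the following form (see, e.g., \cite{D}). Let $X$ be a Banach space, and let $G\colon[0,T]\times X\to X$ be continuous and, on bounded subsets of $X$, Lipschitz in $x$ uniformly in $t$. Then $\dot x=G(t,x)$, $x(0)=x_0$ has a unique maximal solution, and if this solution is bounded it is defined on all of $[0,T]$.

\begin{theorem}\label{thflow}
Problem (\ref{flow}) has a unique solution, and $\sg_\e$ is increasing. There is a constant $C$, independent of $\e$, such that $\|v_\e(t)\|_V\leq C$ and
\begin{equation}\label{key}
\|v_\e(t)-v_{t,\sg_\e(t)}\|_V\leq C\big(e^{-m(t-s)/\e}+t-s+\sg_\e(t)-\sg_\e(s)\big)
\end{equation}
whenever $0\leq s\leq t\leq T$.
\end{theorem}

\begin{proof}
Extend $K$ and $h$ to all $\sg\in\R$ by evaluating them at the nearest point of $[\sg_0,\overline\sg]$, and let $(v_\e,\sg_\e)$ be the maximal solution. Since $h\geq0$, and $h=0$ for $\sg\geq\overline\sg$, the function $\sg_\e$ is increasing and stays in $[\sg_0,\overline\sg]$.

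Fix $z\in V$ and two times $s\leq t$ in the interval of existence, and put
$$
w:=v_\e-z\,,\qquad\rho:=\max_{s\leq\tau\leq t}\|K(\sg_\e(\tau))z-f(\tau)\|_V\,.
$$
Multiplying $\e\dot w=-2K(\sg_\e)w-2(K(\sg_\e)z-f)$ by $w$, we find that on $[s,t]$
$$
\frac\e2\frac{d}{d\tau}\|w\|_V^2\leq-2m\|w\|_V^2+2\rho\|w\|_V\leq-m\Big(\|w\|_V^2-\frac{\rho^2}{m^2}\Big)\,.
$$
So $e^{2m\tau/\e}(\|w(\tau)\|_V^2-\rho^2/m^2)$ is decreasing on $[s,t]$, and therefore
\begin{equation}\label{basic}
\|v_\e(t)-z\|_V\leq e^{-m(t-s)/\e}\|v_\e(s)-z\|_V+\frac\rho m\,.
\end{equation}

Take first $z=0$ and $s=0$. We get $\|v_\e(t)\|_V\leq M:=\|u_0\|_V+\frac1m\max_{[0,T]}\|f\|_V$, so the solution is defined on $[0,T]$.

Take next $z=v_{t,\sg_\e(t)}$. Then $\|z\|_V\leq M$ and $K(\sg_\e(t))z=f(t)$. As $\sg_\e$ is increasing,
$$
\rho\leq LM(\sg_\e(t)-\sg_\e(s))+L(t-s)\,.
$$
Since $\|v_\e(s)-z\|_V\leq2M$, (\ref{basic}) gives (\ref{key}).
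\end{proof}

The next definition is \cite[Definition 3.7]{TZ}. We display in it the sequence $\e_j$, which in \cite{TZ} is extracted in the course of the proof.

\begin{definition}
An {\em approximable irreversible quasistatic evolution} with initial data $(u_0,\sg_0)$ is a left-continuous map $(v,\sg)\colon[0,T]\to V\times[\sg_0,\overline\sg]$ with the following properties:
\begin{itemize}
\item[(a)] for every $t\in[0,T]$
$$
\grad_v\F(t,v(t),\sg(t))=0\,,\qquad\partial_\sg\F(t,v(t),\sg(t))\lambda(\sg(t))\geq0\,;
$$
\item[(b)] $\sg$ is increasing;
\item[(c)] whenever $0\leq s<t\leq T$
$$
\F(t,v(t),\sg(t))\leq\F(s,v(s),\sg(s))+\int_s^t\partial_t\F(\tau,v(\tau),\sg(\tau))\,d\tau\,;
$$
\item[(d)] along a sequence $\e_j\to0$ the solutions of (\ref{flow}) satisfy, for a.e.\ $t$,
\begin{equation}\label{conv}
\sg_{\e_j}(t)\to\sg(t)\,,\qquad v_{\e_j}(t)\to v(t)\quad\hbox{strongly in }V\,.
\end{equation}
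\end{itemize}
\end{definition}

We can now state and prove the theorem of Toader and Zanini, in a slightly stronger form.

\begin{theorem}\label{main}
For every $u_0\in V$ there exists an approximable irreversible quasistatic evolution $(v,\sg)$ with initial data $(u_0,\sg_0)$. The sequence in {\rm(d)} can be extracted from any given sequence $\e_j\to0$, and (\ref{conv}) holds for all but countably many $t$. If $(u_0,\sg_0)$ satisfies {\rm(a)} at $t=0$, one can take $(v(0),\sg(0))=(u_0,\sg_0)$.
\end{theorem}

\begin{proof}
Write $(v_j,\sg_j)$ for $(v_{\e_j},\sg_{\e_j})$. The functions $\sg_j$ are increasing and uniformly bounded. By Helly's Theorem a subsequence, not relabelled, converges at every point of $[0,T]$ to an increasing function $\hat\sg$. Define
$$
\sg(0):=\hat\sg(0+)\,,\qquad\sg(t):=\hat\sg(t-)\quad\hbox{for }t>0\,,\qquad v(t):=v_{t,\sg(t)}\,.
$$
Then $(v,\sg)$ is left-continuous on $]0,T]$ and right-continuous at $0$, and it satisfies (b) and the equation in (a). The set $I:=\{t\in{]0,T]}:\hat\sg(t)=\hat\sg(t-)\}$ omits only countably many points of $[0,T]$.

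\smallskip
{\em Convergence.} Let $t\in I$. Then $\sg_j(t)\to\sg(t)$, and so $v_{t,\sg_j(t)}\to v(t)$. By (\ref{key}), for every $s<t$
$$
\limsup_{j\to\infty}\|v_j(t)-v(t)\|_V\leq C\big(t-s+\hat\sg(t)-\hat\sg(s)\big)\,.
$$
The right-hand side tends to zero as $s\to t-$. Hence (\ref{conv}) holds on $I$, which proves (d).

\smallskip
{\em Stability.} By Fatou's Lemma and the second equation in (\ref{flow}),
$$
\int_0^Th(v,\sg)\,dt\leq\liminf_{j\to\infty}\int_0^Th(v_j,\sg_j)\,dt=\liminf_{j\to\infty}\e_j(\sg_j(T)-\sg_0)=0\,.
$$
Thus $h(v(t),\sg(t))=0$ for a.e.\ $t$, and then for every $t$ by one-sided continuity. This completes the proof of (a).

\smallskip
{\em Energy inequality.} Condition (c) says that the function
$$
\Theta(t):=\F(t,v(t),\sg(t))-\int_0^t\partial_t\F(\tau,v(\tau),\sg(\tau))\,d\tau
$$
is decreasing. The corresponding function $\Theta_j$ for $(v_j,\sg_j)$ is Lipschitz continuous. It is decreasing, because $\dot\sg_j=0$ unless $\partial_\sg\F(t,v_j,\sg_j)<0$, so that almost everywhere
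$$
\dot\Theta_j=-\e_j\|\dot v_j\|_V^2+\partial_\sg\F(t,v_j,\sg_j)\,\dot\sg_j\leq0\,.
$$
By (\ref{conv}), (\ref{der}), the bound $\|v_j\|_V\leq C$ and dominated convergence, $\Theta_j\to\Theta$ on $I$. So $\Theta$ is decreasing on the dense set $I$, and then on $[0,T]$ by one-sided continuity.

\smallskip
Finally, suppose that $(u_0,\sg_0)$ satisfies (a) at $t=0$, and redefine $(v(0),\sg(0))$ to be this pair. Only (c) with $s=0$ needs checking. Now $\Theta(0)=\Theta_j(0)\geq\Theta_j(t)$, so $\Theta(0)\geq\Theta(t)$ for $t\in I$, and by left-continuity for every $t>0$.
\end{proof}

\begin{remark}
The proof of (\ref{key}) uses nothing about $\sg_\e$ except that it is an increasing continuous function with values in $[\sg_0,\overline\sg]$. Consequently the proof of Theorem~\ref{main} applies unchanged when the two equations in (\ref{flow}) carry different viscosities $\e_j\to0$ and $\delta_j\to0$, with no relation between them.
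\end{remark}

\end{document}
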